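\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Quantum melting of the N\'eel order and the size of the spin gap
in the $t$-$J$-$V$ model: rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The square-lattice $t$-$J$-$V$ model is treated without approximations.
For $J/2<V<J$, any hole concentration $1/2<\delta<1$ and weak enough
hopping, we prove that the N\'eel order of the undoped model is destroyed,
that spin correlations decay exponentially, and that the spin gap is
$J-V+O(t)$. No assumption is made about the charge sector. For arbitrary
$t/J$ and $V$ and small $\delta$, we prove that the N\'eel order survives
up to distances of order $\delta^{-1/2}$, and that the spin gap is at most
a constant times $(J+|t|)\delta$.
\end{abstract}

\maketitle

\noindent PACS numbers: 71.10.Fd, 71.27.+a, 75.50.Ee
\bigskip

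Mobile holes couple strongly to the spin waves of a two-dimensional
antiferromagnet and are expected to destroy its N\'eel order \cite{SS}.
Kuchiev and Sushkov \cite{KS} argued that in the $t$-$J$-$V$ model the
order melts at some concentration $\delta_c$, beyond which a spin gap
proportional to $\sqrt\delta-\sqrt{\delta_c}$ opens. They used an
effective Hamiltonian and a variational constraint on the magnetization.
Other descriptions of the disordered state (see e.g.
Refs.~\cite{Sach,MiSu,KhSu}) also rest on effective theories. At weak
hopping, Kivelson, Emery and Lin \cite{KEL} identified phases of bound
singlet clusters, including the dimer gas considered below, and in one
dimension a spin gap was found numerically \cite{Troy}. On the rigorous
side, N\'eel order has recently been proved for the undoped model
\cite{Chad} and for the half-filled Hubbard model at strong coupling
\cite{MS}. A Mott gap has been proved for the repulsive Hubbard model,
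with the corresponding spin gap for the attractive one \cite{Mott}. We
know of no proof that doping opens a spin gap in the two-dimensional
$t$-$J$-$V$ model, and of no proved bound on how fast the gap can open.

Here we obtain both. For all $t$ and $V$, the gap at small doping is at
most linear in $\delta$, and the N\'eel order persists up to a length of
the order of the distance between holes [Eqs.~(\ref{block}),
(\ref{ceil})]. For $J/2<V<J$, $1/2<\delta<1$ and weak hopping, the order
is absent and the gap tends to $J-V$ as $t\to0$
[Eqs.~(\ref{range})--(\ref{decay})]. The second result holds on a
continuous range of fillings, where the model with $t=0$ has an
extensively degenerate ground state. It is therefore outside the standard
perturbation theory of gapped phases \cite{KT,BKU,DFF,Yar}.

Double occupancy is excluded, $J>0$, and the Hamiltonian is a sum over
the nearest-neighbour bonds $b=xy$ of the square lattice,
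\begin{equation}
\label{H}
H=\sum_b\big(T_b-JP_b+Vn_xn_y\big),\qquad
T_b=-t\sum_\sigma\big(c^\dagger_{x\sigma}c_{y\sigma}+{\rm H.c.}\big).
\end{equation}
Here $P_b=\frac14n_xn_y-{\bf S}_x\cdot{\bf S}_y$ projects on the singlet
state of two electrons on $b$. The $V$ term differs from a hole-hole
repulsion only by a linear function of the electron number $N$. The
operator $T_b$ has norm $|t|$ and vanishes unless $b$ carries one electron
and one hole. Hence the kinetic energy per site is at least
$-4|t|\min(\delta,1-\delta)$. Distances are counted in lattice steps.
The letters $c$ and $C$ denote positive absolute constants, which may
change from line to line.

Let $e(n,m)$ be the lowest energy per site among translation-invariant
states with electron density $n$ and $\langle S^z_x\rangle=m$. This
function is convex, and it is even in $m$. A ground state at doping
$0<\delta<1$ is a translation-invariant state with $n=1-\delta$ and
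energy $e(n,0)$. Limits of ground states on tori at fixed filling,
averaged over translations, are of this kind, whether or not the system
phase separates. The spin gap is the field needed to magnetize the system,
\begin{equation}
\label{def}
\Delta=\lim_{m\to0^+}\frac{e(n,m)-e(n,0)}{m}.
\end{equation}

This number also bounds the excitation spectrum. By convexity there is a
$\mu$ such that the planes with slopes $(\mu,\pm\Delta)$ support $e$ at
$(n,0)$. If $\Delta>0$, a ground state has $m=0$, so it minimizes the
density of both operators $K_\pm=H-\mu N\mp\Delta S^z$ among all
translation-invariant states. Such a minimizer obeys
$\langle[K_\pm,A]\rangle=0$ and $\langle A^\dagger[K_\pm,A]\rangle\ge0$
for every local $A$ that is even in the fermions \cite{BKR}. (Otherwise we
could lower the energy by acting, on a sparse periodic set of points, with
a unitary close to 1 or with the Kraus operators $\sqrt s\,A$ and
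$\sqrt{1-sA^\dagger A}$ for small $s$.) Thus the excitation energies of
$K_\pm$ are non-negative. It follows that the states created by $S^\pm_x$
have excitation energy at least $\Delta$ with respect to $H$. In
particular, if $A$ is a finite linear combination of the $S_x^+$, or of
the $S_x^-$, then
\begin{equation}
\label{spec}
\langle A^\dagger[H,A]\rangle\ge\Delta\langle A^\dagger A\rangle .
\end{equation}
Any direction can be taken as the $z$ axis.

Let us start with small doping, for arbitrary $t$ and $V$. We use two
known facts about the Heisenberg model
$H_0=\sum_b{\bf S}_x\cdot{\bf S}_y$, whose ground state energy per site we
call $e_0$. Put $s_x=(-1)^xS_x^z$, where $(-1)^x$ is the sublattice sign.
The first fact is Gaussian domination \cite{DLS,KLS}. On an even
$L\times L$ torus with ground state energy $E_L$, for every real function
$u$,
\begin{equation}
\label{GD}
H_0-E_L\ge\sum_b\Big[(u_x-u_y)(s_x-s_y)-\tfrac12(u_x-u_y)^2\Big].
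\end{equation}
For the second, call a spin state symmetric if it is invariant under
translations, spin rotations, the symmetries of the square and time
reversal. Define its structure factor $\rho$ by
$\langle s_0s_x\rangle=\int e^{iq\cdot x}d\rho(q)$. Every symmetric state
with energy $e_0$ per site has
\begin{equation}
\label{neel}
\rho(\{0\})\ge r=7.6\times10^{-4}.
\end{equation}
This is the computer-assisted theorem of Ref.~\cite{Chad}, in the form
given in Corollary 1.3 of Ref.~\cite{MS}.

Take a ground state of (\ref{H}). Form a trial state with the same
probability distribution of hole positions, and put on the occupied sites,
independently of the holes, the spins of a symmetric Heisenberg ground
state. All terms that depend only on occupation numbers keep their values,
and the kinetic energy becomes zero. A bond contains a hole with
probability at most $2\delta$, so the trial value of $H_0$ per site is at
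most $e_0+3\delta$. The trial energy cannot lie below the ground state
energy. Therefore the value of $H_0$ per site in the ground state is at
most $e_0+\epsilon$, where
\begin{equation}
\label{eps}
\epsilon=(3+4|t|/J)\,\delta .
\end{equation}
Now measure the occupations in the ground state, fill the holes with
unpolarized spins, and average over the symmetries. This gives a symmetric
spin state $\langle\cdot\rangle'$ with energy at most $e_0+\epsilon$. For
$x\ne y$ it has the same correlations
$\langle{\bf S}_x\cdot{\bf S}_y\rangle$, up to the average over the
symmetries of the square. From now on $\rho$ is its structure factor.

We need an infrared bound for this state, which is not a ground state of
$H_0$. Gaussian domination is combined with spin measurements in
Ref.~\cite{MS}, on a fixed range of scales. The following weak measurement
gives the explicit dependence on $\epsilon$. Restrict
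$\langle\cdot\rangle'$ to an $L\times L$ square, close it into a torus and
average over translations. The errors made in this step vanish as
$L\to\infty$. Let $0\le\chi(q)\le1$ be continuous and even, with $\chi=1$
for $|q|\le p$ and $\chi=0$ for $|q|\ge2p$, where $p\le1$. Regard $\chi$
as a Fourier multiplier, and measure the commuting operators $(\chi s)_x$
with Gaussian noise of variance $v$. The Kraus operators are
\[
G_\phi=\prod_x(2\pi v)^{-1/4}
\exp\Big[-\frac{(\phi_x-(\chi s)_x)^2}{4v}\Big].
\]
After averaging over $\phi$, a matrix element between configurations $s$
and $s'$ is multiplied by $\exp[-\|\chi(s-s')\|^2/8v]$. An exchange of two
neighbouring spins has $\|\chi(s-s')\|^2\le4I$, where
$I=\int\chi^2d^2q/(2\pi)^2\le p^2/\pi$. There are two bonds per site, and
the spin-flip term of each has norm $1/2$. So the measurement raises the
energy per site by at most $I/2v$.

For each outcome $\phi$ apply (\ref{GD}) with $u=\chi\phi$, and then
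average over $\phi$. With $\lambda(q)=4-2\cos q_1-2\cos q_2$ we get
\[
\epsilon+\frac{I}{2v}\ \ge\ \int\lambda\Big(\chi^2-\frac{\chi^4}{2}\Big)d\rho
-\frac v2\int\lambda\chi^2\frac{d^2q}{(2\pi)^2}.
\]
Since $\lambda\le4p^2$ on the support of $\chi$, the choice $v=1/(2p)$
gives
\begin{equation}
\label{IR}
\int_{|q|\le p}\lambda\,d\rho\le2\epsilon+2p^3 .
\end{equation}
We have $\lambda\ge4|q|^2/\pi^2$, so the shell $p/2<|q|\le p$ has weight
at most $2\pi^2(\epsilon/p^2+p)$. Summing over
$p=p_0,p_0/2,\dots$ with $p>\kappa$, we find
\begin{equation}
\label{shell}
\rho(\kappa<|q|\le p_0)\le27\epsilon/\kappa^2+40p_0 .
\end{equation}

Fix $p_0=r/400$. There is an absolute $\epsilon_1>0$ such that
$\rho(|q|<p_0)\ge0.7r$ for all symmetric states with
$\epsilon\le\epsilon_1$. Otherwise a weak limit of such states with
$\epsilon\to0$ would violate (\ref{neel}). With $\kappa^2=270\epsilon/r$,
Eq.~(\ref{shell}) then gives $\rho(|q|\le\kappa)\ge r/2$.

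Let ${\bf M}=\sum(-1)^x{\bf S}_x$ be the staggered moment of an
$\ell\times\ell$ square with $\ell\le1/\kappa$. For $|q|\le\kappa$ the sum
over this square satisfies
$|\sum e^{iq\cdot x}|^2\ge\ell^4\cos^2(1/\sqrt2)\ge\ell^4/2$. Hence
$\langle{\bf M}^2\rangle'\ge3r\ell^4/4$. The added spins contribute
$3\delta\ell^2/4$ to this value. We conclude that if
$(J+|t|)\delta\le cJ$, then every ground state has
\begin{equation}
\label{block}
\langle{\bf M}^2\rangle\ge\frac r2\,\ell^4
\qquad\text{for all}\quad \ell^2\le\frac{cJ}{(J+|t|)\delta}.
\end{equation}

The gap follows by the double-commutator argument of Ref.~\cite{HvL}.
Add the inequalities (\ref{spec}) for $A=M^+$ and $A=M^-$. By stationarity
the left side becomes $\langle[M^-,[H,M^+]]\rangle$. The density terms
commute with ${\bf M}$. Each bond that touches the square contributes at
most $CJ$ through exchange. It contributes at most $C|t|\delta\le CJ$
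through hopping, which needs a hole on the bond. Summing over three
orthogonal choices of the $z$ axis, we get
$\Delta\langle{\bf M}^2\rangle\le CJ\ell^2$. The largest $\ell$ allowed in
(\ref{block}) now gives
\begin{equation}
\label{ceil}
\Delta\le C(J+|t|)\,\delta\qquad\text{for}\quad(J+|t|)\delta\le cJ .
\end{equation}
Only (\ref{spec}) was used, so the threshold of the dynamical spin
structure factor obeys the same bound. The constants do not depend on $V$,
which can be replaced by any translation-invariant finite-range function
of the occupation numbers. A law
$\Delta=a(\sqrt\delta-\sqrt{\delta_c})$ that holds at $\delta=4\delta_c$,
within the range of (\ref{ceil}), must thus have
$a\le C(J+|t|)\sqrt{\delta_c}$.

Does a gap actually open when the doping is increased? We now show that it
does for $J/2<V<J$ and weak hopping. Put $g=J-V$, which is the binding
energy of two electrons at $t=0$. On an $L\times L$ torus consider
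\begin{equation}
\label{K}
K=H-\mu N-hS^z=D+\sum_bT_b,\qquad \mu=-\tfrac12g+\eta,\qquad |h|<g,
\end{equation}
and let $E$ be its lowest eigenvalue. The two scales of the problem are
\begin{equation}
\label{scales}
w=|t|+|\eta|,\qquad
\gamma=\min\Big\{\frac{2V-J}{12},\ \frac{g-|h|}{2}\Big\}.
\end{equation}
We shall prove that for $w\le c_0\gamma$, with an absolute constant $c_0$,
every ground state of $K$ has $S^z=0$.

A cluster is a connected component of the set of occupied sites, and a
dimer is a cluster of two sites. Let $1-Q_x$ project on the states in
which $x$ is empty or belongs to a dimer in the singlet state. We call $x$
a defect if $Q_x=1$, and write $Q(F)=\sum_{x\in F}Q_x$. The $Q_x$ commute
with each other, with the occupation numbers and with $D$. Each $Q_x$
involves only sites within distance 2 of $x$, so it commutes with $T_b$ if
$b$ is at distance 3 or more from $x$.

The operator $D$ is a sum over clusters. Consider a cluster $X$ with $B$
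bonds, and let $P=\sum_{b\subset X}P_b$. Its contribution is
$D_X-\eta|X|$, where
\begin{equation}
\label{DX}
D_X=(2V-J)(B-P)+g\big(B+\tfrac12|X|-2P\big)-hS^z(X).
\end{equation}
We use a theorem of Bakshi, Basu, Kothari and Li \cite{BBKL}, conjectured
in Ref.~\cite{APS}: for any graph with $B$ edges, the Laplacian of its
$k$-token graph is at most $B+k$. This Laplacian is the operator $2P$ in
the sector with $k$ down spins, or with $k$ up spins. Therefore
$2P\le B+\frac12|X|-|S^z(X)|$, and
\[
D_X\ge(2V-J)(B-P)+(g-|h|)\,|S^z(X)| .
\]
For a single electron the right side is $(g-|h|)/2$. For a dimer,
$B-P=Q(X)/2$. For $|X|\ge3$, the same theorem and $B\ge|X|-1$ give
$B-P\ge(|X|-2)/4\ge|X|/12$. In all cases
\begin{equation}
\label{local}
D_X\ge\gamma\,Q(X).
\end{equation}
The window of $V$ cannot be widened in this inequality. At $V=J$ the dimer
unbinds, and at $V=J/2$ a four-site plaquette becomes degenerate with two
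dimers.

Next we show that defects also cost energy relative to the exact value
$E$, with an error that does not grow with the volume. Let $F$ be any set
of sites, and let $E_F\ge E$ be the lowest energy among states in which
$F$ is empty. For $w\le\gamma/40$ we claim that
\begin{equation}
\label{surg}
K-\tfrac12\gamma\,Q(F)\ge E_F-44w|F| .
\end{equation}
Let $R$ be the union of the clusters that meet $F$. Let $Y$ consist of
$F$, $R$ and the neighbours of $R$, so that $|Y|\le5|R|+|F|$. The
projector $\Theta_R$ on a given value of $R$ only requires $R$ to be
filled and $Y\setminus R$ to be empty, and $\sum_R\Theta_R=1$. A term
$T_b$ commutes with every $\Theta_R$ for which $b$ does not touch $Y$.
Denoting the sum of the other $\Theta_R$ by $\Theta'$, we have
\[
T_b=(1-\Theta')T_b+\Theta'T_b\Theta'\ge(1-\Theta')T_b-|t|\Theta' .
\]
Summing over $b$ and using (\ref{local}), we obtain
\[
K\ge\sum_R\Theta_R\Big[K_{\rm out}+\gamma Q(R)-|\eta||R|-4|t||Y|\Big],
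\]
where $K_{\rm out}$ is the Hamiltonian of the sites outside $Y$. It equals
the compression of $K$ to the states with $Y$ empty, so
$K_{\rm out}\ge E_F$. On the range of $\Theta_R$ we have $Q(R)\ge Q(F)$.
We also have $|R|\le Q(R)+2|F|$, because the sites of $R$ that are not
defects belong to dimers meeting $F$. The square bracket is therefore at
least $E_F+(\gamma-20w)Q(R)-44w|F|$, which proves (\ref{surg}).

We now use the fact that a nonzero spin must be carried by defects at all
imaginary times. A Peierls argument of this type gives the Mott gap in
Ref.~\cite{Mott}. In the Hubbard model the low-energy space is defined
site by site. Here it consists of packings of dimers, the defects are
clusters of any size, and the estimate rests on (\ref{surg}). The division
of time into slabs follows Ref.~\cite{KT}, and the use of analyticity
follows Ref.~\cite{Yar}.

Take $M$ slabs of duration $\tau=40/\gamma$. Expand $e^{-\tau K}$ in
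powers of $D$ and the $T_b$. Let $U(A)$ be the sum of the terms in which
the set of bonds whose $T_b$ occurs is exactly $A$. Let $\Pi(F)$ project
on the states whose set of defects is exactly $F$. Then
\begin{equation}
\label{exp}
e^{-M\tau K}=\sum W,\qquad
W=U(A_M)\Pi(F_M)\cdots U(A_1)\Pi(F_1),
\end{equation}
where the sum is over all $F_j$ and $A_j$. Call the sites of $F_j$ and the
bonds of $A_j$ the events of slab $j$. Two events are linked if their
distance is at most 5 and their slab numbers differ by at most 1. There
are at most 72 sites within distance 5 of an event, and at most 288 bonds
touch them. So an event can be linked to at most 1080 others, of which at
most 864 are bonds. For a connected component $\Gamma$ of the set of
events, denote its parts in slab $j$ by $F_j^\Gamma$ and $A_j^\Gamma$.

Define $\sigma_x=\frac12(S_x^z+S_y^z)$ if $x$ belongs to a dimer $xy$, and
$\sigma_x=S_x^z$ otherwise. Then $\sum_x\sigma_x=S^z$ and
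$\sigma_x=\sigma_xQ_x$. Moreover $\sigma_x$ commutes with all $Q_y$ and
involves only sites within distance 2 of $x$. Write
$\sigma(Z)=\sum_{x\in Z}\sigma_x$. We claim that each component conserves
its spin:
\begin{equation}
\label{cons}
\Pi(F_{j+1})U(A_j)\Pi(F_j)\,\sigma(F_j^\Gamma)
=\sigma(F_{j+1}^\Gamma)\,\Pi(F_{j+1})U(A_j)\Pi(F_j).
\end{equation}
To see this, let $Z$ be the set of sites within distance 2 of
$F_j^\Gamma\cup A_j^\Gamma$, and $Z'$ the set of sites at distance exactly
3. A site of $Z'$ is not in $F_j$, and it is at distance 3 or more from
every bond of $A_j$. Hence $Z'$ is free of defects throughout the slab.
Then only dimers can cross the boundary of $Z$, so $\sigma(Z)$ commutes
with $D$ on the states that occur. It commutes with $T_b$ for
$b\in A_j^\Gamma$, because $S^z$ and all $\sigma_x$ with $x\notin Z$ do.
It commutes with the other $T_b$, $b\in A_j$, because those bonds are at
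distance 4 or more from $Z$. Thus $\sigma(Z)$ passes through $U(A_j)$.

On the range of $\Pi(F_j)$ this operator equals
$\sigma(F_j\cap Z)=\sigma(F_j^\Gamma)$. On the range of $\Pi(F_{j+1})$ it
equals $\sigma(F_{j+1}\cap Z)$, and $F_{j+1}\cap Z\subset F_{j+1}^\Gamma$.
Suppose that some $x\in F_{j+1}^\Gamma$ lies outside $Z$. Then no event of
slab $j$ is within distance 2 of $x$, so $Q_x$ stays zero through the slab
and both sides of (\ref{cons}) vanish. This proves (\ref{cons}).

We have $WS^z=\sum_\Gamma W\sigma(F_1^\Gamma)$. By (\ref{cons}), a
component contributes only if it contains a defect in every slab, and then
it has $|\Gamma|\ge M$ events. Fix such a $\Gamma$ and sum $W$ over all
terms of (\ref{exp}) in which it is a component. The events of $\Gamma$
are required, the other events linked to them are forbidden, and all the
rest are free. These conditions factorize over the slabs, so the sum is a
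product $O_M\cdots O_1$. We make no attempt to expand the free events.
This is why no gap is needed in the charge sector.

In slab $j$ let $a=|A_j^\Gamma|$, and let $d$ be the number of forbidden
bonds. Put $K(z)=D+\sum_bz_bT_b$, with $z_b=0$ on the forbidden bonds and
$z_b=1$ on the free ones. Requiring a bond means taking the difference
between the values at $z_b=1$ and $z_b=0$. By the Cauchy formula,
\begin{equation}
\label{cauchy}
O_j=\prod_{b\in A_j^\Gamma}\oint_{|z_b|=\Lambda}
\frac{dz_b}{2\pi i\,z_b(z_b-1)}\ e^{-\tau K(z)}\,\Pi_j,
\qquad \Lambda=1+e^{190}.
\end{equation}
Here $\Pi_j$ is the product of $Q_x$ over the required sites and of
$1-Q_x$ over the forbidden ones. Let $F'$ be the set of sites of
$F_j^\Gamma$ at distance 3 or more from $A_j^\Gamma$, and let $f=|F'|$.
All bonds within distance 2 of $F'$ are forbidden, so $Q(F')$ commutes
with $K(z)$. Therefore
\[
e^{-\tau K(z)}\Pi_j=e^{-\tau\gamma f/2}\,
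e^{-\tau[K(z)-\gamma Q(F')/2]}\,\Pi_j .
\]
By (\ref{surg}), the Hermitian part of the operator in square brackets is
at least $E-44wf-(\Lambda+1)|t|a-|t|d$. A lower bound on the Hermitian
part bounds the norm of the exponential. Choose
$c_0=1/[40(\Lambda+865)]$. Then $\tau(\gamma/2-44w)\ge10$, and
\[
\|O_j\|\le e^{-\tau E}\,e^{-10(19a+f)}\,e^{\tau|t|[(\Lambda+1)a+d]} .
\]

At most 18 sites lie within distance 2 of a bond, so $19a+f$ is at least
the number of events of $\Gamma$ in the slab. The sums of $a$ and $d$ over
the slabs are at most $|\Gamma|$ and $864|\Gamma|$, and
$\tau|t|(\Lambda+865)\le1$. Thus
\begin{equation}
\label{weight}
\|O_M\cdots O_1\|\le e^{-M\tau E}\,e^{-9|\Gamma|}.
\end{equation}
The number of connected sets of $k$ events containing a given event is at
most $(1080e)^k$ \cite{BCKL}, and $1080e^{-8}<1/2$. The set $\Gamma$
contains one of the $L^2$ sites of the first slab, and
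$\|\sigma(F_1^\Gamma)\|\le L^2/2$. Summing over $\Gamma$, we find
\begin{equation}
\label{zero}
\big\|e^{-M\tau(K-E)}S^z\big\|\le\frac{L^4}{2}\sum_{k\ge M}2^{-k}
=L^4\,2^{-M}.
\end{equation}
Letting $M\to\infty$ at fixed $L$ shows that $S^z$ annihilates every
ground state of $K$, as claimed.

Suppose that $w\le c_0(2V-J)/12$ and that $h_0=g-2w/c_0$ is positive. The
condition $w\le c_0\gamma$ then holds for all $|h|<h_0$, so $E$ does not
depend on $h$ in this interval. Hence on every torus
\begin{equation}
\label{gapL}
H-\mu N\ge E+h_0|S^z| .
\end{equation}
All ground states of $H-\mu N$ are singlets, and a state of total spin $S$
lies at least $h_0S$ above them. In particular, any state with an odd
number of electrons costs at least $h_0/2$.

It remains to fix the doping. Let $1/2<\delta<1$, take the $\mu$ introduced
after (\ref{def}), and put $k(n)=e(n,0)+gn/2$. Then $\eta$ is the slope of
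a supporting line of $k$ at $n=1-\delta$. Clearly $k(0)=0$, and
(\ref{local}) gives $k(n)\ge-4|t|n$. Also $k(1/2)\le0$, since singlet
dimers can be packed at density $1/2$: repeat two filled and two empty
sites along each row, and shift each row by two sites from the previous
one. Convexity gives
\[
-4|t|\le\eta\le\frac{4|t|\,n}{1/2-n},\qquad\text{so that}\qquad
w\le\frac{3|t|}{\delta-1/2}.
\]
We therefore assume that
\begin{equation}
\label{range}
\frac J2<V<J,\qquad \frac12<\delta<1,\qquad
|t|\le\frac{c_0}{36}\Big(\delta-\frac12\Big)\min\{2V-J,\ J-V\}.
\end{equation}
Then (\ref{gapL}) holds with $h_0\ge g/2$. Its limit $L\to\infty$ reads
$e(n,m)\ge e(n,0)+h_0|m|$, so $\Delta\ge h_0$.

For an upper bound on $\Delta$, take $L$ divisible by 4. Let $F$ be the
union of the $L^2/16$ disjoint five-site crosses centred at the points
whose coordinates are multiples of 4. By (\ref{surg}) at $h=0$, there is a
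state with $F$ empty whose energy exceeds $E$ by at most $220w$ per cross.
By spin-flip symmetry we may take $\langle S^z\rangle\ge0$ in it. Add a
spin-up electron at the centre of each cross. In the resulting state the
expectation of $H-\mu N-\Delta S^z$ exceeds $E$ by at most
$220w+|\eta|+(g-\Delta)/2$ per cross. But the lowest density of this
operator equals that of $H-\mu N$, so $\Delta\le g+442w$. Altogether, in
the range (\ref{range}),
\begin{equation}
\label{gap}
\big|\Delta-(J-V)\big|\le\frac{C|t|}{\delta-1/2},
\qquad \Delta\ge\frac{J-V}{2}.
\end{equation}

The decay of correlations follows by the method of Refs.~\cite{HK,NS},
which needs a gap only for the states created by $S_x^\pm$. For $x\ne y$
let $\Phi(s)=\langle[S_x^+(s),S_y^-]\rangle$, where $s$ is real time. The
two terms of the commutator contain frequencies of opposite signs, all of
modulus at least $\Delta$. Hence for any $\alpha>0$
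\[
\langle S_x^+S_y^-\rangle=\frac{i}{2\pi}\int\Phi(s)\,e^{-\alpha s^2}\,
\frac{ds}{s}+O\big(e^{-\Delta^2/4\alpha}\big).
\]
The Lieb--Robinson bound gives
$|\Phi(s)|\le Ce^{-|x-y|}(e^{v_0|s|}-1)$ with $v_0=CJ$. Use it for
$|s|\le s_0=|x-y|/2v_0$, use $|\Phi|\le2$ for larger times, and take
$\alpha=\Delta/2s_0$. Summing over three choices of the $z$ axis, we find
that in the range (\ref{range}) every ground state obeys
\begin{equation}
\label{decay}
|\langle{\bf S}_x\cdot{\bf S}_y\rangle|\le
C\exp\Big[-c\,\frac{J-V}{J}\,|x-y|\Big].
\end{equation}
There is no magnetic long-range order at any wave vector. At $\delta=0$
the same Hamiltonian has N\'eel order by (\ref{neel}). The melting and the
gap are thus caused by the doping alone.

Let us state what has not been proved. The constant $c_0$ is extremely
small, and the range of $\delta$ in (\ref{block}) and (\ref{ceil}) comes
from a compactness argument. Our results therefore do not decide whether
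there is a gap at $t/J\approx3$ and $\delta\approx0.04$, the values
proposed in Ref.~\cite{KS}. Nor do they show that $1/2$ is the critical
doping at weak hopping. The gap (\ref{gap}) is due to singlet pairing, and
we have not derived it from a condensation of spin waves. Finally,
Eqs.~(\ref{gap}) and (\ref{decay}) hold whether the pairs form a
superconductor, a crystal or a mixture of phases, and the choice among
these remains open.

\end{document}
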